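\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{\bf Growth of energy and entropy of the 1-D forced harmonic oscillator
quantized in the space ($x,v$)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In the $(x,\hat v)$ quantization, a classical constant of motion $K(x,v,t)$ replaces the
Hamiltonian as generator of the evolution. For the forced harmonic oscillator, L\'opez and
Bravo reported from a truncated numerical calculation that this quantization agrees with the
usual one off resonance, and gives lower energy and lower Boltzmann-Shannon entropy at
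resonance. Here the problem is treated without truncation and for non quadratic constants
of motion as well. For their $K$, the two quantizations differ at every frequency, and at
resonance both inequalities are reversed for good before a quarter of a period has passed.
The main result is the long time law at resonance when $K$ is modified by a term of order
$q$ in the amplitude. For every smooth initial state the energy is asymptotic to an explicit
multiple of $t^{2\nu}$ and the entropy is $\nu\ln t+O(1)$. One has $\nu=2$ for general
terms of order $q<3/2$. For positive pure powers, $\nu=1/(q-1)$ if $3/2\le q\le2$, and
$\nu=1$, the Hamiltonian value, if $q\ge2$. The proof shows that the phase space width of
the wave packet stays bounded for all times, although the dynamics is nonlinear.
\end{abstract}

\section{Introduction}
In the usual formulation of quantum mechanics, a Hamiltonian $H(x,p,t)$ is turned into an
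operator with $[x,\hat p]=i\hbar$, and the state obeys
\begin{equation}\label{sh}
i\hbar\frac{\partial\Psi}{\partial t}=\widehat H(x,\hat p,t)\Psi .
\end{equation}
An equation of motion does not fix its Hamiltonian uniquely, and different choices can
give different quantum theories \cite{dms}. L\'opez and coworkers have proposed to avoid
the Hamiltonian altogether \cite{lop00,lop06,ll}. They take a constant of motion
$K(x,v,t)$, put $\hat v=-i(\hbar/m)\partial/\partial x$, and postulate
\begin{equation}\label{sk}
i\hbar\frac{\partial\Psi}{\partial t}=\widehat K(x,\hat v,t)\Psi .
\end{equation}
This differs from the method of Lewis and Riesenfeld \cite{lr}, where an invariant is only
a tool to solve (\ref{sh}).

The forced harmonic oscillator is the simplest test of this proposal. L\'opez \cite{lop00}
integrated both equations numerically off resonance and found different probabilities.
L\'opez and Bravo \cite{lb} chose a quadratic $K$ and integrated the equations for the
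lowest twelve levels. They reported identical dynamics off resonance. At resonance they
reported that (\ref{sh}) gives the higher average energy and the higher Boltzmann-Shannon
entropy, and they suggested the entropy as an experimental test.

Two questions are left open. The first one is whether these conclusions hold without
truncation. The second one is how they depend on the choice of $K$, since the only
condition in \cite{lb} is that $K$ must reduce to the energy when the force vanishes. The
first question can be settled with the well known solution of the linearly driven
oscillator \cite{husimi,cn}. The second one leads outside the exactly solvable class.
Sharp growth laws are known for generators of degree two in $x$ and $\hat p$, among them
$t^2$ \cite{bgmr} and $t^4$ \cite{llz} for the energy, but they rest on the exact
correspondence between classical and quantum motion for such generators. For non quadratic
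generators there are general upper bounds \cite{mr}, and the standard wave packet
approximations \cite{hepp,cr} hold for small $\hbar$ on a limited time interval.

In this paper both questions are answered, with $\hbar$ fixed and for arbitrarily long
times. Section 2 follows the center and the width of the wave packet under (\ref{sk}), and
Section 3 does the same for (\ref{sh}). Section 4 converts this information into energy
and entropy. The results are stated in Section 5. The main one, Theorem \ref{main}, gives
the growth laws at resonance and shows that they change at the orders $3/2$ and $2$.

\section{Analytical Approach for $K(x,v,t)$}
\subsection{Constants of motion and their operators}
Consider the equation $m\ddot x=-m\omega_0^2x+\alpha\cos(\omega t+\varphi)$, with
$\alpha,\omega>0$, and define
\begin{equation}
\tau=\omega_0t,\qquad r=\frac{\omega}{\omega_0},\qquad
\eps=\frac{\alpha}{\omega_0\sqrt{2m\hbar\omega_0}},\qquad
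\zeta=\sqrt{\frac{m\omega_0}{2\hbar}}\Bigl(x+\frac{iv}{\omega_0}\Bigr).
\end{equation}
A prime denotes $d/d\tau$, and energies are measured in units of $\hbar\omega_0$. The
equation of motion becomes $\zeta'=-i\zeta+i\eps\cos(r\tau+\varphi)$. Therefore
\begin{equation}
\cC=e^{i\tau}\zeta-w(\tau),\qquad w(\tau)=i\eps\int_0^\tau e^{is}\cos(rs+\varphi)\,ds,
\end{equation}
is conserved and equals $\zeta(0)$. Every constant of motion is a function of $\cC$, and
it can be written as
\begin{equation}\label{K}
K=|\cC|^2+Q(\cC)
\end{equation}
with $Q$ real. The condition of \cite{lb} says only that $Q\to0$ as $\alpha\to0$. It puts
no restriction on $Q$ at a fixed value of $\alpha$.

The operator associated to $\zeta$ is the descent operator $a$. Let $N=a^\dagger a$, let
$D(\beta)=e^{\beta a^\dagger-\bar\beta a}$, and let $|\zeta\rangle=D(\zeta)|0\rangle$ be
the coherent states. A non quadratic function needs an ordering rule, and the anti-Wick
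rule \cite{berezin} is used here,
\begin{equation}
T_g=\frac1\pi\int g(\zeta)\,|\zeta\rangle\langle\zeta|\,d^2\zeta .
\end{equation}
For example, $T_{|\zeta|^q}=\Gamma(N+1+q/2)/\Gamma(N+1)$. The operator $T_Q$ is also the
Weyl operator of a Gaussian average of $Q$, so everything below can be read as a statement
about Weyl ordered constants of motion. With $U=e^{-i\tau N}D(w)$ one has
$UaU^\dagger=e^{i\tau}a-w$, and the operator associated to (\ref{K}) is
\begin{equation}
\widehat K=U\bigl(N+\tfrac12+T_Q\bigr)U^\dagger .
\end{equation}
Multiples of the identity in a generator change only the global phase of the state, and
they are dropped from now on. Put $\Psi=U\chi$. Since $D(w)^\dagger D(w)'$ equals
$w'a^\dagger-\bar w'a$ up to a scalar, equation (\ref{sk}) becomes
\begin{equation}\label{chi}
i\chi'=\bigl(T_Q-ua^\dagger-\bar ua\bigr)\chi,\qquad u=w+iw' .
\end{equation}
In the resonant case ($r=1$), integration gives
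\begin{equation}\label{u}
w=u_0\tau+O(1),\qquad u=u_0\tau+u_1+u_2e^{2i\tau},\qquad
u'=u_0\bigl(1-e^{2i(\tau+\varphi)}\bigr),
\end{equation}
where $u_0=\frac{i\eps}{2}e^{-i\varphi}$, and $u_1,u_2$ are constants. Thus $\chi$ moves
with generator $T_Q$ in a uniform field that grows linearly with time.

Some properties of $T_g$ will be needed. Let $g$ be $C^1$, with $g$ and $\nabla g$
polynomially bounded. Write $\partial=\partial/\partial\zeta$,
$\bar\partial=\partial/\partial\bar\zeta$, and $\partial_\vartheta$ for the angular
derivative. From the definition,
\begin{equation}\label{comm}
D(\beta)^\dagger T_gD(\beta)=T_{g(\beta+\cdot)},\quad
[a,T_g]=T_{\bar\partial g},\quad [a^\dagger,T_g]=-T_{\partial g},\quad
i[N,T_g]=-T_{\partial_\vartheta g}.
\end{equation}
For a normalized state $\xi$, let $F(\zeta)=\pi^{-1/2}\langle\zeta|\xi\rangle$, and let
$\av g=\int g|F|^2d^2\zeta$ be the average over its Husimi density. The map $\xi\mapsto F$
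is an isometry onto the kernel of $\mathcal A=\partial+\bar\zeta/2$ in $L^2(\mathbb C)$.
It sends $T_g\xi$ to $\Pi(gF)$, where $\Pi$ projects onto this kernel. Hence
\begin{equation}\label{hus}
\langle\xi|T_g\xi\rangle=\av g,\qquad \|T_g\xi\|^2\le\av{|g|^2},\qquad
\av{|\zeta|^2}=\|a\xi\|^2+1 .
\end{equation}
Moreover, if $g,h$ are real and $g^\perp=(1-\Pi)(gF)$, then
\begin{equation}\label{hank}
\langle T_g\xi|T_h\xi\rangle=\av{gh}-\langle g^\perp|h^\perp\rangle,\qquad
\|h^\perp\|^2\le\av{h^2},\qquad \|g^\perp\|^2\le\av{|\partial g|^2}.
\end{equation}
The last inequality is H\"ormander's $L^2$ estimate \cite{horm} for the Gaussian weight.
It holds because $[\mathcal A,\mathcal A^\dagger]=1$ gives
$\mathcal A^\dagger\mathcal A\ge1$ on the orthogonal complement of the kernel, while
$\mathcal A(gF)=(\partial g)F$.

The initial state is always a normalized Schwartz function, for instance the ground state.
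By \cite[Theorem 1.2]{mr}, a symmetric generator $L(\tau)$ has a unique unitary propagator
that preserves the Schwartz space under two conditions. In the scale of domains of the
powers of $N+1$, the operator $L(\tau)$ must lose a fixed number of powers, and
$[L(\tau),N](N+1)^{-1}$ must be bounded in every space of the scale, both continuously in
$\tau$. A function bounded by $(1+|\zeta|)^j$ gives an anti-Wick operator that loses $j/2$
powers. In Sections 2.3 to 2.5, $\partial_\vartheta Q$ is zero or grows at most
quadratically, so (\ref{comm}) shows that this theorem applies to (\ref{chi}). This
justifies the differentiations made there.

Finally, let $V=\bar\partial Q$, let $\beta(\tau)$ be any $C^1$ curve, and put
$\chi=D(\beta)\xi$. From (\ref{chi}) and (\ref{comm}) one gets
\begin{equation}\label{frame}
i\xi'=\bigl(T_B-i\,\mathsf e\,a^\dagger+i\,\bar{\mathsf e}\,a\bigr)\xi,
\end{equation}
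where
\begin{equation}\label{Be}
B(\zeta)=Q(\beta+\zeta)-Q(\beta)-2\re\bigl(\overline{V(\beta)}\,\zeta\bigr),\qquad
\mathsf e=\beta'+iV(\beta)-iu .
\end{equation}
The residual $\mathsf e$ vanishes when $\beta$ solves the classical equation associated to
(\ref{chi}). For the original state,
\begin{equation}\label{center}
\|(a-\gamma)\Psi\|=\|a\xi\|,\qquad \gamma=e^{-i\tau}(w+\beta).
\end{equation}
The aim is to choose $\beta$ so that this width stays bounded. Below, $C$ denotes constants
independent of $\tau$ and $\zeta$. The notation $f\lesssim g$ means $f\le Cg$, and
$f\asymp g$ means $f\lesssim g\lesssim f$. All estimates refer to sufficiently large $\tau$.

\subsection{The quadratic constant of motion}
The constant used in \cite{lb} is $K=|\zeta-z_p|^2$, where $z_p(\tau)$ is a particular
solution of the equation of motion. It has the form (\ref{K}) with
$Q=|\cC-z_p(0)|^2-|\cC|^2$, which is affine. Its operator is $N-z_pa^\dagger-\bar z_pa$,
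that is, a linearly driven oscillator. Up to a phase, the solution is \cite{husimi,cn}
\begin{equation}\label{gK}
\Psi=D(\gamma_K)e^{-i\tau N}\Psi(0),\qquad \gamma_K'=-i(\gamma_K-z_p),\quad\gamma_K(0)=0 .
\end{equation}
Take $\varphi=0$, as in the calculations of \cite{lb}. For $r\ne1$ the particular solution
chosen there is $z_p=\frac\eps2(\lambda_-e^{-ir\tau}+\lambda_+e^{ir\tau})$, with
$\lambda_\pm=1/(1\pm r)$, and then
\begin{equation}\label{gKn}
\gamma_K=\frac\eps2\Bigl[\lambda_-^2\bigl(e^{-ir\tau}-e^{-i\tau}\bigr)
+\lambda_+^2\bigl(e^{ir\tau}-e^{-i\tau}\bigr)\Bigr].
\end{equation}
For $r=1$ it is $z_p=\frac{i\eps}{2}(\tau e^{-i\tau}+\sin\tau)$, and then
\begin{equation}\label{gKr}
\gamma_K=-\frac\eps4e^{-i\tau}\bigl[\tau^2+\sin^2\tau+i(\tau-\sin\tau\cos\tau)\bigr].
\end{equation}

\subsection{Terms of order less than $3/2$}
In the rest of Section 2, $r=1$ and $\varphi$ is arbitrary. Suppose that, for some $q<3/2$,
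\begin{equation}\label{sub}
Q\in C^1(\mathbb C),\qquad Q\text{ is }C^2\text{ and }|\nabla^2Q|\lesssim|\zeta|^{q-2}
\text{ outside a bounded set}.
\end{equation}
No symmetry, sign or smallness is assumed. One may take $q>1$, and then
$|V|\lesssim(1+|\zeta|)^{q-1}$. Since $V$ is continuous and sublinear, the equation
$\mathsf e=0$ has a global solution with $\beta(0)=0$. The supremum $\beta^*$ of $|\beta|$
on $[0,\tau]$ obeys $\beta^*\lesssim\tau^2+\tau(1+\beta^*)^{q-1}$, so
$\beta^*\lesssim\tau^2$. Inserting this in the equation gives
\begin{equation}\label{bsub}
\beta=\tfrac i2u_0\tau^2+O(\tau^{2q-1}),\qquad |\beta|\sim\tfrac\eps4\tau^2 .
\end{equation}
For large $|\beta|$ and all $\zeta$, one has
$|V(\beta+\zeta)-V(\beta)|\lesssim|\beta|^{q-2}|\zeta|$. For $|\zeta|\le|\beta|/2$ this is
the mean value theorem, and for larger $|\zeta|$ the left side is $O(|\zeta|^{q-1})$.
Equations (\ref{comm}), (\ref{hus}) and (\ref{frame}) now give
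\begin{equation}
\frac{d}{d\tau}\|a\xi\|^2=2\re\langle a\xi|-iT_{\bar\partial B}\xi\rangle
\lesssim\tau^{2q-4}\bigl(\|a\xi\|^2+1\bigr).
\end{equation}
The coefficient is integrable because $q<3/2$. By Gr\"onwall's inequality, $\|a\xi\|$ is
bounded.

\subsection{Powers of order at least $3/2$: the center}
Consider now
\begin{equation}\label{pow}
Q=\kappa|\zeta|^q,\qquad \kappa>0,\qquad \sigma=\frac1{q-1},
\end{equation}
with $q\ge3/2$. If $q=2$, the solution of $\mathsf e=0$ with $\beta(0)=0$ is
$\beta=u_0\tau/\kappa+O(1)$. In this case $T_B=\kappa(N+1)$, so $\|a\xi\|$ is constant.

Assume that $q\neq2$. The map $V(\zeta)=\frac{\kappa q}{2}|\zeta|^{q-2}\zeta$ has an
inverse $\Phi$, which preserves directions, is homogeneous of degree $\sigma$, and is
smooth away from zero. In particular,
\begin{equation}
|\Phi(u_0)|=\Bigl(\frac{\eps}{\kappa q}\Bigr)^{\sigma}.
\end{equation}
A smooth curve $\beta=Re^{i\theta}$ will be constructed for large $\tau$ such that, with
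$\rho=R'/R$ and some $\eta>0$,
\begin{subequations}\label{prop}
\begin{equation}
\mathsf e=O(\tau^{-1-\eta}),\qquad R\asymp\tau^\sigma,\qquad
-C\tau^{-1-\eta}\le\rho\le C\tau^{-1},
\end{equation}
\begin{equation}
\theta'=O(\tau^{-1-\eta})\ \text{ if }q<2,\qquad\qquad
\theta',\theta''=O(\tau^{-1})\ \text{ if }q>2 .
\end{equation}
\end{subequations}
The number $\eta$ may be decreased finitely many times. The equation $\mathsf e=0$ is the
same as $\beta=\Phi(u+i\beta')$, which suggests the usual adiabatic iteration.

\medskip\noindent{\it Case $q>2$, where $\sigma<1$.}
Let $\cO^j$ be the class of smooth functions that are $O(\tau^j)$ together with all their
derivatives. Define
\begin{equation}\label{iter}
\beta_0=\Phi(u),\qquad\beta_{k+1}=\Phi(u+i\beta_k') .
\end{equation}
If $s\in u_0\tau+\cO^0$, the chain rule shows that the differential $d\Phi(s)$ belongs to
$\cO^{\sigma-1}$. By induction, $\beta_k'\in\cO^{\sigma-1}$. The difference
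$\beta_{k+1}-\beta_k$ is an average of such differentials applied to
$i(\beta_k-\beta_{k-1})'$, with $\beta_{-1}=0$. Therefore
$\beta_{k+1}-\beta_k\in\cO^{(k+2)(\sigma-1)}$. The residual of $\beta_{k+1}$ is
$(\beta_{k+1}-\beta_k)'$, so $\beta=\beta_{k+1}$ has the required residual for a large
fixed $k$. Since $\beta/\beta_0-1\in\cO^{\sigma-2}$, one has
\[
\frac{\beta'}{\beta}=\sigma\re\frac{u'}u+i\im\frac{u'}u+\cO^{\sigma-2},\qquad
\frac{u'}{u}=\frac{1-e^{2i(\tau+\varphi)}}{\tau}+\cO^{-2}.
\]
The real part of $1-e^{2i(\tau+\varphi)}$ is nonnegative, and (\ref{prop}) follows. Also,
\begin{equation}\label{bsup}
\beta=\Phi(u_0)\tau^\sigma+O(\tau^{\sigma-1}).
\end{equation}

\medskip\noindent{\it Case $3/2\le q<2$, where $1<\sigma\le2$.}
First one constructs a curve $\beta_s$ with $u$ replaced by $u_0\tau+u_1$. Let $\cS^j$ be
the class of smooth functions whose $n$th derivative is $O(\tau^{j-n})$ for every $n\ge0$.

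For $q>3/2$, use the iteration (\ref{iter}) with this replacement. The arguments of $\Phi$
lie in $u_0\tau+\cS^{\sigma-1}$, with $\sigma-1<1$. Thus $d\Phi\in\cS^{\sigma-1}$, and each
differentiation gains one power of $\tau$. The same induction gives
$\beta_{k+1}-\beta_k\in\cS^{\sigma-(k+1)(2-\sigma)}$. For large $k$, the curve
$\beta_s=\beta_{k+1}$ has residual $O(\tau^{-2})$, and
\begin{equation}\label{bmid}
\beta_s=\Phi(u_0)\tau^\sigma+\cS^{2\sigma-2}.
\end{equation}

For $q=3/2$, take $\beta_s=A_0\tau^2+A_1\tau+A_2$. Its residual is $O(\tau^{-2})$ if
\[
2A_0+iV(A_0)=iu_0,\qquad (1+i\,dV)A_1=iu_1,\qquad dV A_2=-\tfrac12d^2V(A_1,A_1),
\]
with the differentials evaluated at $A_0$. The modulus of the first equation is
$4|A_0|^2+\frac9{16}\kappa^2|A_0|=\eps^2/4$, so this equation has a unique solution, with
\begin{equation}\label{A0}
|A_0|=\frac{\sqrt{81\kappa^4+1024\eps^2}-9\kappa^2}{128}.
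\end{equation}
As a real $2\times2$ matrix, $dV$ is half the Hessian of $Q$ and is positive definite.
Hence $i\,dV$ has nonzero imaginary eigenvalues, and the other two equations are solvable.

It remains to include the term $f=iu_2e^{2i\tau}$, which satisfies $f''=-4f$. The real
linear map $M=-i\,dV(\beta_s)$ obeys $M=O(\tau^{1-\sigma})$ and $M'=O(\tau^{-\sigma})$. Put
\[
\beta=\beta_s+\tilde\beta,\qquad \tilde\beta=-(4+M^2)^{-1}(f'+Mf).
\]
Then $\tilde\beta$ and $\tilde\beta'$ are bounded, and
$\tilde\beta'-M\tilde\beta-f=O(\tau^{-\sigma})$. The Taylor remainder of $V$ is
$O(|\beta_s|^{q-3})=O(\tau^{1-2\sigma})$. Since $\sigma>1$, it follows that
$\mathsf e=O(\tau^{-1-\eta})$ and $\beta'/\beta=\sigma/\tau+O(\tau^{-1-\eta})$. This proves
(\ref{prop}) in this case as well.

\subsection{Powers of order at least $3/2$: the width}
The argument of Section 2.3 fails for (\ref{pow}), because the curvature of $Q$ along the
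curve is no longer integrable in time. Convexity is used instead. The function $B$ in
(\ref{Be}) is the Bregman divergence of $Q$ \cite{bregman}, and it serves as a Lyapunov
function, as in the relative energy method \cite{dafermos}. Define
\begin{equation}
b(y)=|1+y|^q-1-q\re y,\qquad h(y)=y\cdot\nabla b(y),\qquad y\in\mathbb C\simeq\mathbb R^2 .
\end{equation}
The function $b$ is $C^1$ and strictly convex. It is smooth near $y=0$, where it has a
nondegenerate minimum. Comparing the behavior at zero and at infinity, one gets
$b\asymp|y|^2(1+|y|)^{q-2}$ and $|\nabla b|\lesssim|y|(1+|y|)^{q-2}$. Therefore
\begin{equation}\label{b}
|y||\nabla b|\lesssim b,\qquad |y|^2+|\nabla b|^2\lesssim b+b^2,\qquad
|h-2b|\lesssim b^{3/2},
\end{equation}
and $|y|^2\lesssim b$ when $q>2$. Strict convexity gives $h>b$ for $y\ne0$. The quotient
$h/b$ tends to $2$ at zero and to $q$ at infinity. By compactness,
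\begin{equation}\label{c0}
h\ge c_0b\qquad\text{for some }c_0\in(1,2].
\end{equation}

Take the curve of Section 2.4 and write now $\chi=D(\beta)e^{i\theta N}\xi$. The extra
rotation does not change $\|a\xi\|$. It adds $\theta'N$ to the generator in (\ref{frame}),
and it turns $B$ into $\kappa R^qb(y)$, with $y=\zeta/R$. The generator for $\xi$ is then
\begin{equation}
G=\kappa R^qT_\ell+\mu_0N+G_1,\qquad \ell=b(y)+\mu_1|y|^2,
\end{equation}
where $G_1$ is linear in $a,a^\dagger$ with coefficients of modulus $|\mathsf e|$, and
\[
(\mu_0,\mu_1)=(\theta',0)\ \text{ if }q<2,\qquad
(\mu_0,\mu_1)=(0,\theta'R^{2-q}/\kappa)\ \text{ if }q>2 .
\]
Since $R^{2-q}\asymp\tau^{\sigma-1}$, (\ref{prop}) shows that $\mu_0$, $\mu_1$ and $\mu_1'$
are $O(\tau^{-1-\eta})$. In particular $\ell=(1+O(\tau^{-1-\eta}))b$.

The large term of $G$ commutes with $T_\ell$. By (\ref{comm}),
\begin{equation}\label{der}
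T_\ell'+i[G,T_\ell]=-\rho\,T_h+T_s,\qquad |s|\lesssim\tau^{-1-\eta}\,(b+R^{-2}).
\end{equation}
Indeed, $s$ is the sum of $(\mu_1'-2\rho\mu_1)|y|^2$, of $-\mu_0\partial_\vartheta\ell$,
and of a term bounded by $C|\mathsf e|R^{-1}|\nabla_y\ell|$. The first two are
$O(\tau^{-1-\eta})b$. For the third one, (\ref{b}) gives
$R^{-1}|\nabla_y\ell|\lesssim R^{-1}(b^{1/2}+b)\lesssim b+R^{-2}$.

\medskip\noindent{\it Second moment.}
Fix $c\in(1,c_0)$, and let $Y=\|T_\ell\xi\|^2$ and $W^2=\av{\ell^2}$. From (\ref{hank}) and
(\ref{b}), $\|\ell^\perp\|^2\lesssim R^{-2}(W+W^2)$. Thus, for each $\delta>0$ and large
$\tau$,
\[
\|\ell^\perp\|\le\delta W+C_\delta R^{-2}.
\]
Since $W^2=Y+\|\ell^\perp\|^2$, one gets $Y\le W^2\lesssim Y+R^{-4}$. Using (\ref{hank}),
(\ref{c0}) and $h\lesssim b$, and taking $\delta$ small, one also gets
\[
\re\langle T_\ell\xi|T_h\xi\rangle\ge(c_0-o(1))W^2-C(\delta W+C_\delta R^{-2})W
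\ge cY-CR^{-4}.
\]
The quantity $J=\re\langle T_\ell\xi|T_h\xi\rangle-cY$ therefore satisfies
$-CR^{-4}\le J\le CW^2$. Considering the two signs of $\rho$ in (\ref{prop}), it follows
that $-\rho J\lesssim\tau^{-1}R^{-4}+\tau^{-1-\eta}W^2$. Equation (\ref{der}) gives
\[
Y'=-2\rho(cY+J)+2\re\langle T_\ell\xi|T_s\xi\rangle
\le-2c\rho Y+C\tau^{-1}R^{-4}+C\tau^{-1-\eta}Y,
\]
and hence
\[
(R^{2c}Y)'\lesssim\tau^{-1}R^{2c-4}+\tau^{-1-\eta}R^{2c}Y .
\]
Both $\tau^{-1}R^{2c-4}$ and $\tau^{-1-\eta}$ are integrable, because $c<2$. By
Gr\"onwall's inequality $R^{2c}Y$ is bounded, and so
\begin{equation}\label{m2}
\av{b^2}\lesssim R^{-2c}.
\end{equation}

\medskip\noindent{\it First moment.}
Taking the expectation value of (\ref{der}) and using $|h-2b|\lesssim b^{3/2}$, one has
\[
\av\ell'\le-2\rho\av\ell+C\tau^{-1}\av{b^{3/2}}+C\tau^{-1-\eta}\bigl(\av\ell+R^{-2}\bigr).
\]
Let $X=R^2\av\ell$. The Cauchy-Schwarz inequality and (\ref{m2}) give
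$\av{b^{3/2}}\lesssim R^{-1-c}X^{1/2}$. Therefore
\[
X'\lesssim\bigl(\tau^{-1}R^{1-c}+\tau^{-1-\eta}\bigr)(X+1).
\]
The coefficient is integrable because $c>1$, so $X$ is bounded. Finally, from (\ref{hus}),
(\ref{b}) and (\ref{m2}),
\begin{equation}\label{width}
\|a\xi\|^2+1=R^2\av{|y|^2}\lesssim R^2\av b+R^2\av{b^2}\lesssim1 .
\end{equation}
The width is thus bounded for every power $q\ge3/2$.

\subsection{General terms of order greater than $2$}
Suppose only that $Q$ is measurable and polynomially bounded, and that
\begin{equation}\label{super}
Q\ge\kappa|\zeta|^q-C\qquad\text{for some }\kappa>0,\ q>2 .
\end{equation}
Take the Friedrichs extension of $T_Q$. It satisfies $T_Q\ge\kappa_1(N+1)^{q/2}-C$ with
$\kappa_1>0$, so $a$ and $a^\dagger$ are $T_Q$-bounded with relative bound zero. The
generator $L$ in (\ref{chi}) is then self-adjoint on a fixed domain and smooth in $\tau$.
By Kato's theorem \cite{kato} the solution stays in this domain, and
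\[
\langle\chi|L\chi\rangle'=-2\re\bigl(\bar u'\langle\chi|a\chi\rangle\bigr).
\]
Let $\mathsf m(\tau)$ be the supremum of $\|a^\dagger\chi\|$ on $[0,\tau]$. Since $u'$ is
bounded and $u=O(\tau)$, this identity gives
$\langle\chi|T_Q\chi\rangle\lesssim1+\tau\mathsf m$ on the whole interval. Jensen's
inequality then gives $\mathsf m^q\lesssim1+\tau\mathsf m$, that is,
$\mathsf m\lesssim\tau^{1/(q-1)}$. Consequently,
\begin{equation}\label{Esup}
\|a\Psi\|=\|(a+w)\chi\|=\tfrac\eps2\tau+O\bigl(\tau^{1/(q-1)}\bigr).
\end{equation}

\section{Analytical Approach for $H(x,p,t)$}
The Hamiltonian for the same equation of motion is
\begin{equation}
H=\frac{p^2}{2m}+\frac12m\omega_0^2x^2-\alpha x\cos(\omega t+\varphi).
\end{equation}
(The last term has the opposite sign in \cite{lb}. By parity, this does not affect the
probabilities obtained from the ground state.) In the present units
$\widehat H=N-\eps\cos(r\tau+\varphi)(a+a^\dagger)$, and the solution of (\ref{sh}) is
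$\Psi=U\Psi(0)$ up to a phase \cite{husimi,cn}. Thus
\begin{equation}\label{gH}
\|(a-\gamma_H)\Psi\|=\|a\Psi(0)\|,\qquad\gamma_H=e^{-i\tau}w .
\end{equation}
At resonance, $|\gamma_H|=\eps\tau/2+O(1)$. For $\varphi=0$ one has explicitly
\begin{subequations}
\begin{align}
\gamma_H&=\frac\eps2\Bigl[\lambda_-\bigl(e^{-ir\tau}-e^{-i\tau}\bigr)
+\lambda_+\bigl(e^{ir\tau}-e^{-i\tau}\bigr)\Bigr]&&(r\ne1),\label{gHn}\\
\gamma_H&=\frac{i\eps}{2}\bigl(\tau e^{-i\tau}+\sin\tau\bigr)&&(r=1).\label{gHr}
\end{align}
\end{subequations}

\section{Boltzmann-Shannon entropy and energy}
Let $\psi_n=\langle n|\Psi\rangle$ and $P_n=|\psi_n|^2$. The quantities compared in
\cite{lb} are
\begin{equation}
E=\sum_{n\ge0}\bigl(n+\tfrac12\bigr)P_n,\qquad S=-\sum_{n\ge0}P_n\ln P_n,
\end{equation}
and their averages $\bar E$ and $\bar S$ over $0\le\tau\le T$. A subscript $K$ or $H$ will
indicate the quantization.

For a coherent state $|\gamma\rangle$, $P_n$ is the Poisson distribution with mean
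$|\gamma|^2$. Its entropy is strictly increasing in the mean, because adding an independent
Poisson variable strictly increases the entropy. For large mean it equals
$\frac12\ln(2\pi e|\gamma|^2)+O(|\gamma|^{-2})$ \cite{evans}.

The states of Sections 2.3 to 2.5 are not coherent, but their width is enough to control
the entropy. For any normalized state of finite energy and any $\gamma$, put
\[
\Lambda=|\gamma|,\qquad\Delta^2=2\|(a-\gamma)\Psi\|^2+1 .
\]
Then
\begin{equation}\label{ES}
\bigl|\sqrt E-\Lambda\bigr|\le2\Delta,\qquad\text{and}\qquad
\bigl|S-\ln\Lambda\bigr|\le\ln\Delta+3\quad\text{if }\Lambda\ge\Delta .
\end{equation}
The first inequality follows from $E=\|a\Psi\|^2+\frac12$ and the triangle inequality. To
prove the second one, rotate the state so that $\gamma=\Lambda$, which leaves $P_n$
unchanged. One has $\Delta^2=\|(a-\Lambda)\Psi\|^2+\|(a^\dagger-\Lambda)\Psi\|^2$ and
\[
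\re\langle\Psi|a\Psi\rangle\le\sum_n\sqrt{n+1}\,|\psi_n||\psi_{n+1}|
\le\frac12\sum_n\bigl(\sqrt n+\sqrt{n+1}\bigr)P_n .
\]
Expanding the squares, it follows that
\begin{equation}\label{sq}
\sum_n(\sqrt n-\Lambda)^2P_n\le\Delta^2 .
\end{equation}

For the upper bound on $S$, let $Z=\sum_n\exp[-(\sqrt n-\Lambda)^2/\Delta^2]$. Gibbs'
inequality and (\ref{sq}) give $S\le1+\ln Z$. The terms of $Z$ are unimodal, so the sum is
at most its largest term plus the corresponding integral. For $\Lambda\ge\Delta\ge1$ this
gives $Z\le1+2\sqrt\pi\Lambda\Delta+\Delta^2\le6\Lambda\Delta$, and therefore
$S\le\ln(\Lambda\Delta)+3$.

For the lower bound, write
\[
\Lambda(\psi_{n+1}-\psi_n)=\bigl(\sqrt{n+1}\,\psi_{n+1}-\Lambda\psi_n\bigr)
-\bigl(\sqrt{n+1}-\Lambda\bigr)\psi_{n+1}.
\]
Each of the two sequences on the right has $\ell^2$ norm at most $\Delta$. By the
Cauchy-Schwarz inequality, $P_n\le\sum_{k\ge n}|P_{k+1}-P_k|\le4\Delta/\Lambda$. Hence
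$S\ge-\ln\max_nP_n\ge\ln(\Lambda/4\Delta)$, which completes the proof of (\ref{ES}).

\section{Results}
Consider first the setting of \cite{lb}. The initial state is the ground state,
$\varphi=0$, and $K$ is the quadratic constant of Section 2.2. By (\ref{gK}) and
(\ref{gH}), both distributions $P_n$ are Poisson, with means $n_K=|\gamma_K|^2$ and
$n_H=|\gamma_H|^2$.

\begin{theorem}\label{quad}
In this setting the following statements hold.
\begin{enumerate}
\item[(a)] For every $r\ne1$ the two quantizations give different probabilities. One has
\begin{equation}\label{ratio}
\lim_{\tau\to0}\frac{n_K}{n_H}=\frac1{(1-r^2)^2},\qquad
\lim_{T\to\infty}\frac{\bar E_K-\frac12}{\bar E_H-\frac12}=\frac{1+3r^2}{(1-r^2)^2}.
\end{equation}
\item[(b)] For $r=1$ there is a time $\tau_*\in(\sqrt2,\pi/2)$, independent of the force,
such that $E_K<E_H$ and $S_K<S_H$ for $0<\tau<\tau_*$, while $E_K>E_H$ and $S_K>S_H$ for
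all $\tau>\tau_*$. Moreover, $E_K/E_H\sim\tau^2/4$ and $S_K-S_H=\ln(\tau/2)+o(1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The first limit follows by expanding (\ref{gKn}) and (\ref{gHn}) at $\tau=0$. The three
frequencies in these expressions are distinct, so the long time averages of $n_H$ and $n_K$
are $\frac{\eps^2}{2}(\lambda_-^{2j}+\lambda_+^{2j}+\lambda_-^j\lambda_+^j)$, with $j=1$
and $j=2$ respectively. Their quotient is $\lambda_-^2+\lambda_+^2-\lambda_-\lambda_+$,
which is the second limit. The first limit equals one only for $r^2=2$, and the second one
only for $r^2=5$.

(b) From (\ref{gKr}) and (\ref{gHr}), $n_K-n_H=\eps^2g(\tau)/16$, where
\[
g=\tau^2(\tau^2-3)+(2\tau^2-3)\sin^2\tau-5\tau\sin2\tau .
\]
For $0<\tau\le\sqrt2$ the last term is negative. The sum of the other two is negative if
$2\tau^2\le3$, and is at most $3\tau^2(\tau^2-2)$ otherwise. So $g<0$ there. On
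$[\sqrt2,\pi/2]$,
\[
g'=2\tau(2\tau^2-3)+4\tau\sin^2\tau+(2\tau^2-8)\sin2\tau-10\tau\cos2\tau\ge4\tau-4>0 .
\]
On $[\pi/2,\pi]$ the last term of $g$ is nonnegative. The sum of the other two is positive
for $\tau\ge\sqrt3$, and for $\pi/2\le\tau\le\sqrt3$ it exceeds $-1.33+0.97\times1.92>0$.
For $\tau\ge\pi$, $g\ge\tau^4-3\tau^2-5\tau>0$. Thus $g$ changes sign exactly once. Since
$n_K\sim\eps^2\tau^4/16$ and $n_H\sim\eps^2\tau^2/4$, the properties of the Poisson entropy
in Section 4 give the remaining claims.
\end{proof}

The ordering reported in \cite{lb} is therefore a transient that lasts less than a quarter
of a period. For the proton parameters used there, $\eps\approx338$. The mean level
$n_H\approx\eps^2\tau^2$ then exceeds $11$ at $\tau\approx0.01$, after which twelve levels
cannot represent the state.

The main result concerns the general constant of motion (\ref{K}).

\begin{theorem}\label{main}
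Let $\omega=\omega_0$, let $\eps>0$ and $\varphi$ be arbitrary, and let the initial state
be any normalized Schwartz function. As $\tau\to\infty$, the Hamiltonian quantization gives
$\sqrt{E_H}=\eps\tau/2+O(1)$ and $S_H=\ln\tau+O(1)$. For the quantization with
$K=|\cC|^2+Q(\cC)$ the following statements hold.
\begin{enumerate}
\item[(a)] For every $Q$ of order less than $3/2$, in the sense of (\ref{sub}),
\begin{equation}
E_K\sim\frac{\eps^2}{16}\,\tau^4,\qquad S_K=2\ln\tau+O(1).
\end{equation}
\item[(b)] For $Q=\kappa|\cC|^q$, with any $\kappa>0$ and $q>1$,
\begin{equation}\label{law}
E_K\sim\mathsf A^2\,\tau^{2\nu},\qquad S_K=\nu\ln\tau+O(1),
\end{equation}
where $\nu$ and $\mathsf A$ are given by
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c}
\text{order}&\nu&\mathsf A\\ \hline
1<q<3/2&2&\eps/4\\
q=3/2&2&\bigl(\sqrt{81\kappa^4+1024\eps^2}-9\kappa^2\bigr)/128\\
3/2<q<2&1/(q-1)&(\eps/\kappa q)^{1/(q-1)}\\
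q=2&1&\eps(1+\kappa)/(2\kappa)\\
q>2&1&\eps/2
\end{array}
\]
For $q>2$ one has, more precisely,
$\sqrt{E_K}-\sqrt{E_H}=(\eps\tau/\kappa q)^{1/(q-1)}+O(1)$.
\item[(c)] For every $Q$ of order greater than $2$, in the sense of (\ref{super}),
$E_K/E_H\to1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The statements for $H$ follow from (\ref{gH}) and (\ref{ES}). In cases (a) and (b),
Sections 2.3 to 2.5 give a curve $\beta$ for which the width (\ref{center}) is bounded.
Note that the powers with $1<q<3/2$ satisfy (\ref{sub}). By (\ref{ES}),
\[
\sqrt{E_K}=|w+\beta|+O(1),\qquad S_K=\ln|w+\beta|+O(1),
\]
as soon as $|w+\beta|\to\infty$. Here $w=u_0\tau+O(1)$ and $|u_0|=\eps/2$. For $q<2$ the
curve $\beta$ dominates $w$, and its size is given by (\ref{bsub}), (\ref{A0}) and
(\ref{bmid}). For $q=2$, $w+\beta=(1+1/\kappa)u_0\tau+O(1)$. For $q>2$ one uses
(\ref{bsup}) and the fact that $\Phi(u_0)$ has the direction of $u_0$. Statement (c) is
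(\ref{Esup}).
\end{proof}

Integrating (\ref{law}), the time averages in cases (a) and (b) are
\begin{equation}
\bar E_K\sim\frac{\mathsf A^2}{2\nu+1}\,T^{2\nu},\qquad\bar S_K=\nu\ln T+O(1).
\end{equation}
In all these cases $\bar E_K-\bar E_H\to+\infty$. The difference $\bar S_K-\bar S_H$ tends
to $+\infty$ when $q<2$, and it stays bounded for the powers with $q\ge2$. Taking
$\kappa=\eps$, every member of the family (b) reduces to the energy when the force
vanishes. Hence every growth exponent $2\nu$ in the interval $[2,4]$ is produced by a
constant of motion that meets the condition of \cite{lb}.

\section{Conclusion}
The $(x,\hat v)$ quantization of the forced harmonic oscillator was studied without
truncation. For the constant of motion of L\'opez and Bravo it differs from the Hamiltonian
quantization at every frequency, and at resonance it gives the larger energy and entropy
after the first quarter of a period. Its $t^4$ law for the energy, including the
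coefficient, is shared by all constants of motion that differ from it by a term of order
less than $3/2$. This threshold is sharp. Between the orders $3/2$ and $2$ the growth
exponent of the power family decreases continuously from $4$ to $2$, and above order $2$
the Hamiltonian law for the energy is recovered to leading order. The theorem does not
cover non radial terms of order between $3/2$ and $2$, nor the entropy for the general
terms (\ref{super}). The results show that requiring $K$ to reduce to the energy does not
determine even the growth exponent, so an experimental test of (\ref{sk}) has to refer to
a specified constant of motion.

\end{document}
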